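# The optimal error threshold of the deterministic mutation-selection equation with recombination: a sharp law via ancestral lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the deterministic haploid mutation-selection equation for sequences of length $L$, with fitness differences at most $s$ and mutation rate $u$ per site. We ask how large $u$ can be if selection is to maintain a master sequence. Without recombination, the answer is Eigen's threshold, of order $s/L$. With free recombination, it is at most of order $L^{-1/2}$. We prove that with single crossovers, at any fixed positive rate, it is of order $s/(\log L)^2$. More precisely, for $u=\gamma s/(\log L)^2$, the largest equilibrium overlap with the master sequence, over all fitness landscapes, converges to $e^{-\gamma/\log 2}$. The upper bound holds under arbitrary time- and frequency-dependent selection and comes from a sharp limit on how fast the ancestry of a genome can fragment. It is attained, from every initial state, under an explicit form of truncation selection. For circular genomes, we also give an explicit frequency-independent landscape that maintains the master sequence at mutation rates of order $s/(\log L)^3$.

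## 1 Introduction

How much genetic information selection can hold against mutation is a basic question of population genetics. The classical answer is the error threshold of Eigen (1971): if fitness differences are bounded by $s$, a sequence of length $L$ is lost once the mutation rate per site exceeds the order $s/L$. For asexual populations the phenomenon is well understood, also backward in time. Hermisson et al. (2002) analyse it through the ancestral type distribution. Baake, Cordero and Hummel (2018) identify it, for two types, with the extinction threshold of the killed ancestral selection graph.

With recombination, the equation is no longer linearisable in general, and what is known concerns particular landscapes. On the sharp peak, recombination lowers the threshold (Boerlijst et al. 1996; Jacobi and Nordahl 2006). Park and Deem (2007) treat further permutation-invariant landscapes, and the protocell simulations of Santos et al. (2004) show a modest gain. Under synergistic epistasis, on the other hand, recombination reduces the mutation load (Kimura and Maruyama 1966; Kondrashov 1988). For free recombination and truncation selection, the Gaussian approximation of MacKay (2003, Ch. 19) gives a tolerable mutation rate of order $L^{-1/2}$; see also Watkins (2008) and Peck and Waxman (2010). We know of no earlier result that goes beyond this order under bounded selection, and of no upper bound with recombination that covers all landscapes.

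In this article we determine the best possible threshold under single-crossover recombination. It is governed by the time

$$T_L=\frac{(\log L)^2}{s\log 2},\tag{1.1}$$

which does not depend on the recombination rate. We have two aims. The first is to show that, whatever the selection, almost all of a genome has been inherited in long segments during the past $(1-\varepsilon)T_L$ time units. Selection cannot remove the mutations that hit such segments, so the overlap with the master sequence is at most $e^{-uT_L}+o(1)$. The second is to attain this bound. It follows that an overlap $m_0\in(0,1)$ can be maintained up to the mutation rate

$$u_c\sim \frac{s\,\log 2\,\log(1/m_0)}{(\log L)^2},$$

and not beyond. The maximal sequence length is thus exponential in $\sqrt{s/u}$, whereas Eigen's is linear in $s/u$. In particular, linkage allows far longer sequences than free recombination does.

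Our construction joins good blocks in pairs, in logarithmically many rounds. This idea is familiar from hierarchical test functions for genetic algorithms (Mitchell et al. 1992; Watson et al. 1998) and from gene pyramiding (Servin et al. 2004; see also arXiv:2612.06866). Kanade (2011) obtains a related speed-up in the theory of evolvability. The weighting of a single ancestral line is standard for branching processes (Georgii and Baake 2003). What is new here is that the assembly can run permanently against mutation with bounded fitness differences, and that its optimal speed can be found exactly.

Section 2 introduces the equation and treats absent and free recombination. Section 3 constructs the ancestral lines. We prove the upper bound in Section 4, and the matching lower bound and the main result (Theorem 14) in Section 5. Section 6 deals with the dynamics in a fixed landscape.

## 2 The mutation-selection-recombination equation

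An individual is a sequence $x\in\mathbb X=\{0,1\}^L$ with sites $[L]=\{1,\dots,L\}$. The letter $1$ is an error, and $(0,\dots,0)$ is the master sequence. A population is a probability measure $\omega$ on $\mathbb X$, and $\omega(g)$ is the mean of a function $g$. For nonempty $I\subseteq[L]$, let $d_I(x)=|I|^{-1}\sum_{i\in I}x_i$, and put $d=d_{[L]}$.

Every site mutates at rate $u>0$. The new letter is $a$ with probability $\nu_a$, where $\nu_0,\nu_1>0$ and $\nu_0+\nu_1=1$. Let $M$ be the generator of this process on $\mathbb X$. The *error frequency* and the *overlap* of a population are

$$y(\omega)=\omega(d),\qquad m(\omega)=1-y(\omega)/\nu_1 .$$

The overlap is $1$ at the master sequence and $0$ at the mutation equilibrium $\nu^{\otimes L}$.

At rate $r_A\ge0$, an individual is replaced by an offspring that takes the sites in $A\subseteq[L]$ from one random parent and the remaining sites from another. The offspring has law $R_A(\omega)=\omega^A\otimes\omega^{A^c}$, the product of the two marginals (see Baake et al. 2016). The total rate is $r=\sum_Ar_A$. We speak of

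- *single crossovers* if $r_A=r/(L-1)$ for $A=\{1,\dots,k\}$, $1\le k<L$;
- *free recombination* if $r_A=r2^{-L}$ for all $A$.

A set $A$ *splits* $I$ if both $A$ and $A^c$ meet $I$. We write $\rho(I)$ for the total rate of such sets.

A *selection regime* is a family of fitness functions $f_t:\mathbb X\to[0,s]$, measurable in $t$. The population evolves according to

$$\frac{d}{dt}\omega_t(g)=\operatorname{Cov}_{\omega_t}(f_t,g)+\omega_t(Mg)+\sum_Ar_A\big(R_A(\omega_t)-\omega_t\big)(g)\tag{2.1}$$

for all $g$. We abbreviate $\bar f_t=\omega_t(f_t)$ and $y_t=y(\omega_t)$. A *landscape* is a regime that is constant in time. A *frequency-dependent fitness* is a function $\Phi(x,\omega)\in[0,s]$ that is Lipschitz in $\omega$; along each solution it defines the regime $f_t=\Phi(\cdot,\omega_t)$. In all cases (2.1) has a unique global solution for each initial state.

We are interested in

$$m_L^*(u)=\sup\{m(\omega):\ \omega\text{ is an equilibrium of (2.1) for some landscape}\}.$$

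Throughout, $r,s,\nu_0,\nu_1$ are fixed and $L\to\infty$. Logarithms are natural, and $\Lambda=\log L$. We begin with two bounds for comparison, the first of which is a form of Eigen's threshold.

**Proposition 1.** *For every selection regime and every solution,*

$$\limsup_{t\to\infty}m(\omega_t)\le\begin{cases}\dfrac2{\nu_1}\sqrt{\dfrac{s}{uL}}&\text{if }r=0,\\[3mm]\dfrac{s+r+u}{\nu_1u\sqrt L}&\text{under free recombination.}\end{cases}$$

*Proof.* Let $Y=L(\nu_1-d)$, $\theta\in(0,1]$ and $G_t=\omega_t(e^{\theta Y})$. Selection contributes at most $sG_t$ to $G_t'$.

We have $MY=-uY$, and $e^z\le1+z+z^2$ for $|z|\le1$. Hence $Me^{\theta Y}\le(uL\theta^2-u\theta Y)e^{\theta Y}$. By Jensen's inequality, $\omega_t(\theta Ye^{\theta Y})\ge G_t\log G_t$.

Under free recombination, the sites of the offspring are independent given the parents $x,x'$. By Hoeffding's lemma, the conditional mean of $e^{\theta Y}$ is at most $e^{L\theta^2/8}e^{\theta(Y(x)+Y(x'))/2}$. Since $\omega_t(e^{\theta Y/2})^2\le G_t$, we obtain

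$$(\log G_t)'\le s+uL\theta^2+r(e^{L\theta^2/8}-1)-u\log G_t .$$

Finally, $\theta L\nu_1m(\omega_t)\le\log G_t$. For free recombination take $\theta=L^{-1/2}$. For $r=0$ take $\theta=\sqrt{s/(uL)}$; the claim is trivial if this exceeds $1$. ∎

## 3 Ancestral lines in the deterministic model

Fix a selection regime and a solution of (2.1). The recombination rates are arbitrary in this section. The ancestral selection graph records potential ancestors. We record only the true ones and account for selection by a weight.

**Definition 2.** A *history* at time $t$ is a finite tree of one of two kinds:

1. a sequence at time $0$, and a finite list of mutations (time, site, new letter) in $(0,t]$;
2. a time $v\in(0,t]$, a set $A$, two histories at time $v$, and a finite list of mutations in $(v,t]$. The two histories are the parents that contribute $A$ and $A^c$.

Reading a history forward assigns a sequence to each of its points. The *ancestral line* of site $i$ starts at the root and always follows the parent that contributes $i$. The other parent is called the *partner*. Sites with the same ancestral line form a *segment*, and $S_i$ denotes the segment containing $i$.

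Let $Q_{v,t}$ be the kernel that extends a history from time $v$ to time $t$ by Poisson mutations and weights the resulting path $X$ by $\exp\int_v^t(f_w(X_w)-\bar f_w-r)\,dw$. As in the expansion of Wild (1951), we define measures $\Omega_t$ on histories by

$$\Omega_t=\omega_0Q_{0,t}+\int_0^t\sum_Ar_A\,(\Omega_v\otimes_A\Omega_v)\,Q_{v,t}\,dv,\tag{3.1}$$

where $\otimes_A$ joins two independent parents. This determines $\Omega_t$ uniquely, by induction on the number of recombination events.

The sequence at the root has law $\omega_t$. To see this, let $\tilde\omega_t$ be its distribution under $\Omega_t$. By the Feynman–Kac formula and variation of constants, $\omega$ solves the projection of (3.1) to $\mathbb X$, as does $\tilde\omega$. Induction on the number of events gives $\tilde\omega_t\le\omega_t$, and Gronwall's lemma then gives equality. In particular, $\Omega_t$ is a probability measure.

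For $v\le a\le t$ we have $Q_{v,t}=Q_{v,a}Q_{a,t}$. Hence histories that are cut off at time $a$ satisfy (3.1) for the solution restarted from $\omega_a$. We may therefore take any time as the origin.

Given $T$ and a site $i$, define a second law $P_i$ on histories at time $T$. The ancestral line of $i$ starts from $\omega_0$. Mutations and recombination events occur along it as independent Poisson processes, with the rates of Section 2. The partner in an event at time $v$ is an independent history with law $\Omega_v$. Thus selection is switched off on this one line.

**Lemma 3.** *If $X$ is the path of sequences along the ancestral line of $i$, then*

$$\frac{d\Omega_T}{dP_i}=\exp\int_0^T\big(f_v(X_v)-\bar f_v\big)\,dv\le e^{sT}.$$

*Proof.* Iterate (3.1) in the parent that contributes $i$. A line with events $(v_1,A_1),\dots,(v_n,A_n)$ receives the factor $e^{-rT}\prod_kr_{A_k}dv_k$, which is the Poisson law of these events. The partners have laws $\Omega_{v_k}$. What remains of the kernels is the law of the mutations and the stated weight. ∎

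The bound $e^{sT}$ does not depend on $L$. This is why selection has almost no control over the mutations on a long segment.

**Lemma 4.** *For all $T,\ell,\xi>0$,*

$$y_T\ge\nu_1(1-e^{-uT})-\xi-e^{sT-2\xi^2\ell}-\frac1L\sum_i\Omega_T(|S_i|\le\ell).$$

*If $\omega_0=\nu^{\otimes L}$, the first term on the right may be replaced by $\nu_1$.*

*Proof.* Under $P_i$, the segment $S_i$ is determined by the recombination events on the line of $i$. Given these, each site of $S_i$ independently has probability $q=\nu_1(1-e^{-uT})$ that it has mutated and that its last mutation was to $1$. By Hoeffding's inequality and Lemma 3,

$$\Omega_T\big(|S_i|>\ell,\ d_{S_i}(X_T)<q-\xi\big)\le e^{sT-2\xi^2\ell}.$$

The segments partition $[L]$, so $d(X_T)=L^{-1}\sum_id_{S_i}(X_T)$. Taking expectations proves the claim. If $\omega_0=\nu^{\otimes L}$, then under $P_i$ the letters in $S_i$ are independent with law $\nu$, and we may take $q=\nu_1$. ∎

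For lower bounds we follow a nonempty set $I$ of sites forward in time. The *line of $I$* is the following Markov chain $X$ on $\mathbb X$. It mutates according to $M$. For each $A$ that does not split $I$, at rate $r_A$, it keeps whichever of $A$ and $A^c$ contains $I$ and takes the other part from an independent partner with law $\omega_v$. The letters in $I$ thus change by mutation alone. Put

$$P^I_{a,t}g(x)=E\Big[g(X_t)\exp\int_a^t\big(f_v(X_v)-\bar f_v-\rho(I)\big)dv\ \Big|\ X_a=x\Big].$$

**Lemma 5.** *For $a\le t$,*

$$\omega_t=\omega_aP^I_{a,t}+\int_a^t\sum_{A\text{ splits }I}r_AR_A(\omega_v)P^I_{v,t}\,dv.\tag{3.2}$$

*If $X_a$ has law $\omega_a(\,\cdot\mid G)$ for some $G\subseteq\mathbb X$, and $B$ is an event of positive probability, then*

$$E\Big[\int_a^t\big(f_v(X_v)-\bar f_v-\rho(I)\big)dv\ \Big|\ B\Big]\le-\log\big(\omega_a(G)P(B)\big).\tag{3.3}$$

*Proof.* In (2.1), mutation and the terms that do not split $I$ form the generator of $X$. The rest consists of the potential $f_v-\bar f_v-\rho(I)$ and the source $\sum_{A\text{ splits }I}r_AR_A(\omega_v)$. Variation of constants gives (3.2). It implies $1\ge\omega_a(1_GP^I_{a,t}1)$. Restricting to $B$ and applying Jensen's inequality gives (3.3). ∎

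## 4 The ancestral segments under bounded selection

Unless stated otherwise, this section and the next assume single crossovers with $r>0$. Let $K=\lfloor\log_2L\rfloor$. For $0\le j\le K$, let $\mathcal D_j$ be the partition of $[L]$ into the $2^j$ *blocks*

$$\{i:(k-1)L2^{-j}<i\le kL2^{-j}\},\qquad 1\le k\le2^j.$$

These partitions are nested. The size of $H\in\mathcal D_j$ is $L2^{-j}$ rounded up or down, and $\rho(H)\le2r2^{-j}$. We write $H_j(i)$ for the block of $\mathcal D_j$ that contains $i$.

The constant in (1.1) has a simple explanation. A new good block in $\mathcal D_j$ needs a crossover in the right region, which costs a factor $2^{-j}$. It also needs a partner with a recently assembled block in that region. A genome carries few such blocks, so this costs another factor $2^{-j}$. Selection makes up for both in time $2j\log2/s$, and the sum over $j\le K$ is asymptotic to $T_L$. We now show that no regime does better.

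**Theorem 6.** *For every $\sigma\in(0,1)$ there is $\varepsilon>0$ such that*

$$\frac1L\sum_i\Omega_T\big(|S_i|\le L^\varepsilon\big)\longrightarrow0\qquad(L\to\infty),$$

*uniformly in $T\le\sigma T_L$, the mutation rate, the initial state and the selection regime.*

*Proof.* Choose $\varepsilon\in(0,1/3)$ with $(1-3\varepsilon)^2>\sigma$, and let $\alpha=\varepsilon/4$. Divide $[0,T]$ into at most $n=\lceil2/\alpha^2\rceil$ *epochs* of length at most $\alpha^2\Lambda^2/s$. Consider a history at a time $v$ in an epoch that begins at $a$. We call a set of sites *new* in this history if its sites have at least two distinct ancestors at time $a$. Let $\pi_v(H)=\Omega_v(H\text{ is new})$.

*Step 1: new blocks are rare.* Let $j_*=\lceil\alpha\log_2L\rceil$ and $k=\lceil2\alpha\Lambda\rceil$. Apply Lemma 3 with origin $a$. Under $\Omega_v$, the probability that the line of $i$ has at least $k$ crossovers inside $H_{j_*}(i)$ during $[a,v]$ is at most

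$$e^{\alpha^2\Lambda^2}\big(2rL^{-\alpha}\alpha^2\Lambda^2/s\big)^k=e^{-(1+o(1))\alpha^2\Lambda^2}.$$

If this happens for no site, each of the at most $2L^\alpha$ blocks of $\mathcal D_{j_*}$ has at most $2^k$ ancestors at time $a$. The expected number of ancestors of $[L]$ at time $a$ is therefore at most $2L^\alpha2^k+1\le L^{3\alpha}$ for large $L$.

Each ancestor contributes an interval, and each new block contains a boundary between two such intervals. Hence

$$\sum_{H\in\mathcal D_j}\pi_v(H)\le L^{3\alpha}\qquad\text{for all }j\text{ and }v.$$

Call a site $i$ *regular* if

$$\int_0^T\pi_v(H_j(i))\,dv\le2^{-j}L^\varepsilon\qquad\text{for all }j\le K.$$

By Markov's inequality, at most $2(K+1)TL^{1-\varepsilon/4}=o(L)$ sites are not regular.

*Step 2: a line meets few partners with new blocks.* Let $C_j(i)$ be the number of crossovers on the line of $i$ that split $H_j(i)$ and for which $H_j(i)$ is new in the history of the partner. Put

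$$j_1=\lceil\varepsilon K\rceil,\qquad C(i)=\sum_{j_1<j\le K}C_j(i).$$

Under $P_i$, the crossovers together with their partners form a Poisson process. For regular $i$, the mean of $C_j(i)$ is at most $2r4^{-j}L^\varepsilon$. A point counted in $C_{j+1}(i)$ is also counted in $C_j(i)$. A point whose largest index is $j>j_1$ thus contributes $j-j_1$ to $C(i)$. The exponential formula gives

$$E_i\big[4^{C(i)}\big]\le\exp\Big(\sum_{j_1<j\le K}4^{j-j_1}\cdot2r4^{-j}L^\varepsilon\Big)\le\exp\big(2rK4^{-j_1}L^\varepsilon\big)\le2$$

for large $L$. By Lemma 3, $\Omega_T(4^{C(i)}>Le^{sT})\le2/L$.

The total number $N(i)$ of crossovers on the line satisfies $E_i[e^{N(i)}]\le e^{2rT}$. In the same way, $\Omega_T(N(i)>(s+2r)T+\Lambda)\le1/L$. So there is a constant $\kappa$ such that every regular site satisfies

$$C(i)\le(\sigma+o(1))\frac{K^2}2\quad\text{and}\quad N(i)\le\kappa\Lambda^2\tag{4.1}$$

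with $\Omega_T$-probability at least $1-3/L$.

*Step 3: short segments require many such partners.* This step is deterministic and is a variant of Kraft's inequality. Fix a history and a block $H\in\mathcal D_j$. Backward in time, the successive splits of $H$ form a binary tree whose leaves are the sets $S_i\cap H$, $i\in H$. Call a part produced by a split *active* if it splits again within the same epoch, and *idle* otherwise.

Send a unit mass down the tree. If both parts of a split are active, each receives half of the mass. Otherwise, an idle part receives the fraction $\Lambda^{-2}$ and an active part the fraction $1-\Lambda^{-2}$. The leaves receive total mass at most $1$.

The path to the leaf containing $i$ enters an idle part at most once per epoch. When it receives the factor $1/2$, the other part is active. Then $H$ is new in the partner's history, so this crossover is counted in $C_j(i)$. If $N(i)\le\kappa\Lambda^2$, the leaf therefore has mass at least

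$$2^{-C_j(i)}\Lambda^{-2n}(1-\Lambda^{-2})^{\kappa\Lambda^2}\ge e^{-2\kappa}\,2^{-C_j(i)}\Lambda^{-2n}.$$

It follows that at most $e^{2\kappa}2^{-j}L^{1-2\varepsilon}\Lambda^{2n}$ leaves have both $N(i)\le\kappa\Lambda^2$ and $C_j(i)\le(1-2\varepsilon)K-j$.

Now sum over $H$ and $j$. With the exception of $O(L^{1-\varepsilon}\Lambda^{2n+1})=o(L)$ sites, every site with $|S_i|\le L^\varepsilon$ and $N(i)\le\kappa\Lambda^2$ has $C_j(i)>(1-2\varepsilon)K-j$ for all $j$. For such a site,

$$C(i)\ge\big((1-3\varepsilon)^2+o(1)\big)\frac{K^2}2,$$

which is incompatible with (4.1) for large $L$. By Steps 1 and 2, the expected number of sites that violate (4.1) is $o(L)$. ∎

**Corollary 7.** *Let $\varepsilon>0$. For large $L$, the following hold for all $u>0$ and all selection regimes.*

*(i) Every solution satisfies $m(\omega_t)\le e^{-uT_L}+\varepsilon$ for all $t\ge T_L$.*

*(ii) If $\omega_0=\nu^{\otimes L}$, then $m(\omega_t)\le\varepsilon$ for all $t\le(1-\varepsilon)T_L$.*

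*Proof.* Use Lemma 4 with a small fixed $\xi$ and with $\ell$ equal to the power of $L$ in Theorem 6. Since $sT=O(\Lambda^2)$, its last two terms tend to $0$. This proves (ii). For (i), take the origin $t-\sigma T_L$ to get $m(\omega_t)\le e^{-\sigma uT_L}+\xi/\nu_1+o(1)$. As $e^{-\sigma z}-e^{-z}\le(1-\sigma)/\sigma$ for $z\ge0$, it suffices to choose $\sigma$ close to $1$. ∎

A cruder form of the argument shows that no other choice of recombination rates could gain more than one further logarithm.

**Proposition 8.** *For arbitrary rates $r_A$ with sum $r$, every selection regime and every solution,*

$$\limsup_{t\to\infty}m(\omega_t)\le\exp\Big(-\frac{u\log L}{2s+4r}\Big)+o(1).$$

*Proof.* Let $T=\Lambda/(2s+4r)$. As in Step 2, a given ancestral line has more than $\frac12\log_2L$ recombination events with probability at most $L^{1/2-1/(2\log2)}=o(1)$. At most $\sqrt L$ segments have a line with no more than $\frac12\log_2L$ events. Those of size at most $L^{1/4}$ cover at most $L^{3/4}$ sites. Apply Lemma 4 with $\ell=L^{1/4}$, $\xi=L^{-1/16}$ and origin $t-T$. ∎

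## 5 Truncation selection on blocks and the optimal threshold

We now attain the bound of Corollary 7. Selection cannot give a large advantage to many common variants at once. It can do so for many rare ones, because they hardly affect the mean fitness.

Fix $\gamma>0$ and let $u=\gamma s/\Lambda^2$. Fix $\eta\in(0,1/16)$ and an integer $j_0\ge1$ with $2r2^{-j_0}\le\eta^2s/8$. Put

$$\lambda=2^{-j_0},\qquad c_j=2^{-j}\Lambda^{-3},\qquad\chi(z)=\min\{1,(2-z)_+\},\qquad\psi(z)=\min\Big\{1,\frac{4z_+}{\lambda\eta}\Big\}.$$

**Definition 9.** *Truncation selection on blocks* is the frequency-dependent fitness $\Phi=\Phi_1+\Phi_2$, where

$$\Phi_1(x,\omega)=(1-\eta)s\max_{j_0\le j\le K}\ \max_{I\in\mathcal D_j}\chi\Big(\frac{\omega(d_I\le d_I(x))}{c_j}\Big),\qquad\Phi_2(x,\omega)=\eta s\,\psi\big(y(\omega)-d(x)\big).$$

The first term rewards an individual that belongs to the best fraction $c_j$ of the population in some block. The second rewards an individual with fewer errors than average. The function $\Phi$ takes values in $[0,s]$ and is Lipschitz in $\omega$. Adding an error to $x$ never increases it.

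From now on, $(\omega_t)$ is any solution for $\Phi$. All estimates are uniform in the initial state and in time.

For $I\in\mathcal D_j$, the sequences rewarded through $I$ have mass at most $2c_j$. Hence

$$\omega(\Phi_1(\cdot,\omega))\le2s(K+1)\Lambda^{-3}=O(\Lambda^{-2}).\tag{5.1}$$

For large $L$ and $I\in\mathcal D_j$ with $j\ge j_0$, it follows that $\bar f_v+\rho(I)\le2\eta s$. Therefore

$$f_v(x)-\bar f_v-\rho(I)\ge\begin{cases}-2\eta s&\text{for all }x,\\(1-3\eta)s&\text{if }\omega_v(d_I\le d_I(x))\le c_j.\end{cases}\tag{5.2}$$

Let $\varphi_t(\theta)=\nu_1+(\theta-\nu_1)e^{-ut}$ be the flow of the error frequency under mutation alone. It is increasing and $1$-Lipschitz in $\theta$. Put $\delta=\Lambda^{-2}$.

**Lemma 10.** *Let $X$ be the line of $I$, let $d_I(X_a)\le\theta$, and let $u\tau\le\log2$. With probability at least $\delta/3$,*

$$d_I(X_{a+t})\le\varphi_t(\theta)+\delta\qquad\text{for all }t\le\tau.$$

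*Proof.* The process $e^{ut}(d_I(X_{a+t})-\nu_1)+\nu_1e^{u\tau}$, $t\le\tau$, is a non-negative martingale with initial value at most $2$. By the maximal inequality, it exceeds its initial value by $\delta$ with probability at most $2/(2+\delta)\le1-\delta/3$. ∎

The next result says that good blocks of length about $\lambda L$ are always present. Let

$$\theta^*=\nu_1\Big(1-\exp\Big(-\frac{\gamma}{(1-8\eta)\log2}\Big)\Big).$$

**Proposition 11.** *There are a constant $C$, numbers $\theta=\theta^*+o(1)$ and times $t^*=(1+o(1))T_L/(1-8\eta)$ such that, for large $L$,*

$$\omega_t(d_J\le\theta)\ge\Lambda^{-C}\qquad\text{for all }J\in\mathcal D_{j_0}\text{ and }t\ge t^*.$$

*Proof.* Define

$$\tau_j=\frac{2j\log2+20\log\Lambda}{(1-8\eta)s},\qquad a_j=2^{-j}\Lambda^{-6}e^{-2\eta s\tau_j}.$$

For large $L$ we have $u\tau_j\le\log2$ and $\tau_{j+1}\le\frac54\tau_j$. Let $t_K=1/s$ and $\theta_K=0$, and for $j<K$ let

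$$t_j=t_{j+1}+1/s+\tau_j,\qquad\theta_j=\varphi_{\tau_j}(\theta_{j+1})+(3+2\gamma)\delta.$$

We show by downward induction on $j\ge j_0$ that

$$\omega_t(d_I\le\theta_j)\ge a_j\qquad\text{for all }I\in\mathcal D_j\text{ and }t\ge t_j.\tag{5.3}$$

A block of $\mathcal D_K$ has at most two sites. By (3.2) and (5.2), applied on $[t-1/s,t]$,

$$\omega_t(d_I=0)\ge e^{-2\eta}\nu_0^2(1-e^{-u/s})^2\ge\Lambda^{-6}\ge a_K.$$

Now let $j<K$, let $I\in\mathcal D_j$ have the halves $I',I''\in\mathcal D_{j+1}$, and let $t\ge t_j$. Put $t'=t-\tau_j$ and $\theta'=\theta_{j+1}+(1+2\gamma)\delta$.

*Joining.* At least $\delta|I|$ crossover positions in $I$ lie within $\delta|I|$ sites of the boundary between $I'$ and $I''$. Their total rate is at least $r\delta2^{-j}/2$. If the left parent has $d_{I'}\le\theta_{j+1}$ and the right parent has $d_{I''}\le\theta_{j+1}$, the offspring has $d_I\le\theta_{j+1}+\delta$. With probability at least $1/2$, at most $2\gamma\delta|I|$ mutations hit $I$ within time $1/s$. The integral term of (3.2) over $[t'-1/s,t']$ and the induction hypothesis thus give

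$$\omega_{t'}(d_I\le\theta')\ge\frac{r\delta2^{-j}}{4s}e^{-2\eta}a_{j+1}^2\ge2^{-j}\Lambda^{-3}a_{j+1}^2 .$$

*Growth.* For $v\in[t',t]$ let $G_v=\{d_I\le\varphi_{v-t'}(\theta')+\delta\}$. Suppose that $\omega_v(G_v)\le c_j$ for all these $v$. Then the second bound of (5.2) holds along every line that stays in $G_v$. By (3.2) and Lemma 10,

$$\omega_t(G_t)\ge2^{-j}\Lambda^{-3}a_{j+1}^2\,\frac\delta3\,e^{(1-3\eta)s\tau_j}\ge2^{-3j-2}\Lambda^{-18}e^{(1-8\eta)s\tau_j}=2^{-j-2}\Lambda^2>c_j .$$

This is a contradiction, so $\omega_v(G_v)>c_j$ for some $v\in[t',t]$.

*Persistence.* Apply (3.2), Lemma 10 and the first bound of (5.2) on $[v,t]$. This gives

$$\omega_t\big(d_I\le\varphi_{\tau_j}(\theta')+2\delta\big)\ge c_j\,\frac\delta3\,e^{-2\eta s\tau_j}\ge a_j .$$

Since $\varphi_{\tau_j}(\theta')+2\delta\le\theta_j$, the induction is complete.

Finally, $\sum_j2j\log2\sim K^2\log2\sim sT_L$. Hence both $\sum_j\tau_j$ and $t_{j_0}$ are asymptotic to $T_L/(1-8\eta)$. Since $K\delta\to0$, we get $\theta_{j_0}=\theta^*+o(1)$. Since $\tau_{j_0}=O(\log\Lambda)$, we get $a_{j_0}\ge\Lambda^{-C}$. ∎

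It remains to show that these rare blocks improve the whole population. Their carriers are favoured by $\Phi_2$ only if the rest of their genome is not too bad, so we need a concentration estimate. Fix a window $W=[t-\Lambda,t]\subset[0,\infty)$ and write $\langle\cdot\rangle$ for the average over $v\in W$. For $H\subseteq[L]$ define

$$Z_v(H,x)=\frac1L\sum_{i\in H}\big(x_i-\omega_v(x_i)\big),\qquad z_v=\omega_v\Big(\max_{H\text{ interval}}|Z_v(H,\cdot)|\Big).$$

**Lemma 12.** *We have $y_v'\le O(\Lambda^{-2})$, $\langle\bar f_v\rangle=o(1)$ and $\langle z_v\rangle=o(1)$. Moreover, the line $X$ of any interval $J$, started at time $t-\Lambda$ from any law, satisfies*

$$\big\langle E|Z_v(J^c,X_v)|\big\rangle=o(1).\tag{5.4}$$

*Proof.* Let $D_v=\omega_v((y_v-d)_+)$. Recombination does not change the one-site marginals, and $\psi(z)\ge z$ on $[0,1]$. With (5.1) and Jensen's inequality,

$$y_v'=-\eta s\,\omega_v\big(\psi(y_v-d)(y_v-d)\big)+\operatorname{Cov}_{\omega_v}(\Phi_1,d)+u(\nu_1-y_v)\le-\eta sD_v^2+O(\Lambda^{-2}).$$

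Integrating over $W$ gives $\langle D_v\rangle=o(1)$. As $\bar f_v\le4sD_v/\lambda+O(\Lambda^{-2})$, we get $\langle\bar f_v\rangle=o(1)$. The variance $V_v$ of $d$ is at most $\omega_v(|d-y_v|)=2D_v$, so $\langle V_v\rangle=o(1)$ as well.

Write $[k]=\{1,\dots,k\}$. Under $R_{[k]}(\omega_v)$, the variance of $d$ is at least $\omega_v(Z_v([k],\cdot)^2)$. A mutation changes $(d-y_v)^2$ by at most $2/L$. Thus (2.1) gives

$$V_v'\ge-(s+r)V_v-2u+\frac rL\sum_{k<L}\omega_v\big(Z_v([k],\cdot)^2\big).$$

Integrating over $W$ shows that the last term has average $o(1)$.

The map $k\mapsto Z_v([k],x)$ starts at $0$ and has increments of modulus at most $1/L$. If its maximal modulus is $\zeta$, the $\lfloor\zeta L/2\rfloor$ values before the maximum have modulus at least $\zeta/2$. Hence $L^{-1}\sum_{k<L}Z_v([k],x)^2\ge\zeta^3/8-1/L$. Since $|Z_v(H,x)|\le2\zeta$ for every interval $H$, we conclude that $\langle z_v\rangle=o(1)$.

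For (5.4), by symmetry it suffices to treat the set $H_+$ of sites to the right of $J$. Fix $\xi,R>0$ and let $v\ge t-\Lambda+R$. If $|H_+|\le\xi L$, the bound below is trivial. Otherwise, with probability at least $1-e^{-r\xi R}$, the line has a crossover during $[v-R,v]$ at one of the first $\lceil\xi L\rceil$ positions to the right of $J$. On this event, all but at most $\xi L$ sites of $H_+$ have been received from partners during $[v-R,v]$.

Each partner contributes an interval $H$ to $X_v$. Partners arrive at rate at most $r$, and one arriving at time $w$ has mean deviation $|Z_w(H,\cdot)|$ at most $z_w$. By (2.1), the centring term in $Z_w(H,\cdot)$ moves at speed at most $sz_w+u$. Mutations during $[v-R,v]$ contribute at most $uR$ in the mean. Altogether,

$$E|Z_v(H_+,X_v)|\le\xi+e^{-r\xi R}+uR+r\int_{v-R}^vz_w\,dw+rR\int_{v-R}^v(sz_w+u)\,dw .$$

Average over $v$. Then let $L\to\infty$, $R\to\infty$ and $\xi\to0$, in this order. ∎

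**Theorem 13.** *Let $\gamma,\varepsilon>0$ and $u=\gamma s/(\log L)^2$. If $\eta$ is small enough, then for all large $L$, every solution under truncation selection on blocks satisfies*

$$m(\omega_t)\ge e^{-\gamma/\log2}-\varepsilon\qquad\text{for all }t\ge(1+\varepsilon)T_L .$$

*Proof.* Let $t\ge t^*+\Lambda$, and suppose that $y_v\ge\theta^*+\eta$ throughout $W=[t-\Lambda,t]$. Then some $J\in\mathcal D_{j_0}$ has $\langle\omega_v(d_J)\rangle\ge\theta^*+\eta$. The set

$$W'=\{v\in W:\omega_v(d_J)\ge\theta^*+\eta/2\}$$

therefore has measure at least $\eta\Lambda/2$.

Start the line $X$ of $J$ at time $t-\Lambda$ from $\omega_{t-\Lambda}(\,\cdot\mid d_J\le\theta)$, with $\theta$ as in Proposition 11. By (3.3) and Lemma 12,

$$\langle Ef_v(X_v)\rangle\le\langle\bar f_v\rangle+\rho(J)+\frac{C\log\Lambda}\Lambda\le\frac{\eta^2s}8+o(1).\tag{5.5}$$

On the other hand,

$$y_v-d(X_v)=\frac{|J|}L\big(\omega_v(d_J)-d_J(X_v)\big)-Z_v(J^c,X_v).$$

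Since $u\Lambda\to0$, with probability $1-o(1)$ the first term is at least $\lambda\eta/2-o(1)$ for all $v\in W'$. The second term is negligible by (5.4). Hence

$$\big\langle P\big(y_v-d(X_v)\ge\lambda\eta/4\big)\big\rangle\ge\eta/2-o(1).$$

On this event $\Phi_2=\eta s$. Thus $\langle Ef_v(X_v)\rangle\ge\eta^2s/2-o(1)$, which contradicts (5.5).

So $y_v<\theta^*+\eta$ for some $v\in W$. As $y'\le O(\Lambda^{-2})$, it follows that $y_t\le\theta^*+\eta+o(1)$. This means

$$m(\omega_t)\ge\exp\Big(-\frac\gamma{(1-8\eta)\log2}\Big)-\frac\eta{\nu_1}-o(1).$$

Since $t^*+\Lambda=(1+o(1))T_L/(1-8\eta)$, the claim follows for small $\eta$. ∎

Combining the two bounds gives the main result.

**Theorem 14 (Optimal error threshold).** *Assume single crossovers at any fixed rate $r>0$. For every $\gamma>0$,*

$$\lim_{L\to\infty}m_L^*\Big(\frac{\gamma s}{(\log L)^2}\Big)=e^{-\gamma/\log2}.$$

*For every $m_0\in(0,1)$, the threshold $u_c=\sup\{u:m_L^*(u)\ge m_0\}$ satisfies*

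$$u_c\sim\frac{s\,\log2\,\log(1/m_0)}{(\log L)^2}.$$

*Proof.* The upper bounds follow from Corollary 7(i), which is uniform in $u$.

For the lower bounds, note that (2.1) with fitness $\Phi$ defines a continuous semiflow on a simplex. By Brouwer's theorem, its time-$1/n$ map has a fixed point, and any limit $\omega^*$ of these points is an equilibrium. Theorem 13 gives $m(\omega^*)\ge e^{-\gamma/\log2}-\varepsilon$. The measure $\omega^*$ is also an equilibrium for the frequency-independent landscape $f=\Phi(\cdot,\omega^*)$. ∎

The formula has a genealogical reading. At the optimum, a typical site was last subject to effective selection as a single letter about $T_L$ time units ago. Since then it has travelled in ever longer blocks and has mutated freely, and $e^{-uT_L}$ is the probability that it has not been hit.

Corollary 7(ii) and Theorem 13 also identify $T_L$ as the optimal time of adaptation. Starting from the mutation equilibrium, no regime makes macroscopic progress before $(1-\varepsilon)T_L$. Truncation selection on blocks comes within $\varepsilon$ of the best possible overlap by time $(1+\varepsilon)T_L$.

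## 6 The dynamics in a fixed landscape

Theorem 13 gives global attraction under frequency-dependent selection. It does not say that $\omega^*$ remains stable once the landscape is frozen. We now show that frequency dependence is not needed to reach and maintain the master sequence far beyond the thresholds of Proposition 1. Symmetry takes over the task of keeping all regions of the genome in step.

Let $L=2^K$, and arrange the sites on a circle. We assume *double crossovers*: $r_A=r/(L(L-1))$ for each of the $L(L-1)$ proper nonempty arcs $A$. Counting the whole circle as an arc too, we have $\rho(J)\le2r|J|/L$ for every arc $J$.

**Definition 15.** Let $0<\varepsilon\le1/14$. For $0\le k\le K$, an arc $I$ is *$k$-good* in $x$ if $|I|=2^k$ and $d_I(x)\le k\varepsilon/K$. Let $h(x)$ be the largest $k$ for which $x$ has a $k$-good arc, with $h(x)=0$ if there is none. The *ladder landscape* is

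$$f(x)=\frac s2\big(1-d(x)\big)+b_{h(x)},\qquad b_k=\varepsilon s\sum_{l=1}^k\Big(\frac1K+\frac{3\cdot2^l}L\Big).$$

Since $b_K\le7\varepsilon s$, it takes values in $[0,s]$. It is invariant under rotations, and each additional error lowers the fitness.

**Theorem 16.** *Fix $0<\varepsilon\le1/14$ and $0<r\le\varepsilon s$. Let $L=2^K$ be large, and let*

$$\frac sL\le u\le\frac{\varepsilon^2s}{100(\log L)^3},\qquad T=\frac{50(\log L)^3}{\varepsilon s}.$$

*In the ladder landscape, every solution with a rotation-invariant initial state satisfies*

$$\frac1T\int_t^{t+T}y_v\,dv\le40\varepsilon\qquad\text{for all }t\ge2T.$$

*This includes the solutions that start from the master sequence and from $\nu^{\otimes L}$.*

*Proof.* By uniqueness, $\omega_v$ is rotation-invariant for all $v$. In particular, $\omega_v(x_i)=y_v$ for every site. We say that *level $k$ is present* at time $v$ if $\omega_v(I\text{ is }k\text{-good})\ge L^{-2}$ for every arc $I$ of length $2^k$. Level $0$ is present at all times $v\ge1/s$, because (3.2) gives $\omega_v(x_i=0)\ge e^{-1}\nu_0(1-e^{-u/s})$.

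Let $\tau=20K\Lambda/(\varepsilon s)$, and note that $2u\tau\le\varepsilon/K$. Suppose that level $k<K$ is present at time $v_0$, and put $a=v_0+1/(sL)$. We claim that a higher level is present at some time in $[a,a+\tau]$.

Let $J$ be the union of two adjacent arcs $I,I'$ of length $2^k$. By (2.1), every set $G\subseteq\mathbb X$ satisfies

$$\frac d{dv}\omega_v(G)\ge-3sL\,\omega_v(G)+r_IR_I(\omega_v)(G).$$

Apply this on $[v_0,a]$, first to the events that $I$ and $I'$ are $k$-good and then to their intersection. For large $L$ we obtain

$$\omega_a(d_J\le k\varepsilon/K)\ge e^{-9}\,\frac r{L^2}\,\frac1{sL}\,L^{-4}\ge L^{-8}.$$

Start the line $X$ of $J$ from $\omega_a$ conditioned on this event. Let $B$ be the event that at most $2u\tau|J|$ mutations hit $J$ during $[a,a+\tau]$. It has probability at least $1/2$ and is independent of the letters outside $J$. On $B$, the arc $J$ stays $(k+1)$-good, and so $d_J\le\varepsilon$. We have $b_{k+1}-b_k=\varepsilon s/K+3\varepsilon s|J|/L$ and $\rho(J)\le2\varepsilon s|J|/L$. Hence, on $B$,

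$$f(X_v)-\bar f_v-\rho(J)\ge b_k+\frac{\varepsilon s}K-\omega_v(b_h)-\frac s{2L}\sum_{i\notin J}\big(X_v(i)-y_v\big).\tag{6.1}$$

The last sum is empty if $k+1=K$. Otherwise $|J|\le L/2$, and a site $i$ at distance $l\ge1$ from $J$ is taken from a partner at a rate $q_i\ge rl/(2L)$. Its mean $p_i(v)=EX_v(i)$ solves

$$p_i'=q_i(y_v-p_i)+u(\nu_1-p_i).$$

Consequently $\int_a^{a+\tau}(p_i-y_v)\,dv\le\min\{\tau,2/q_i\}$, and

$$\frac1L\sum_{i\notin J}\int_a^{a+\tau}(p_i-y_v)\,dv\le\frac2L\sum_{l=1}^L\min\Big\{\tau,\frac{4L}{rl}\Big\}=O(\log\Lambda).$$

Inserting (6.1) into (3.3) now gives

$$\int_a^{a+\tau}\Big(b_k+\frac{\varepsilon s}K-\omega_v(b_h)\Big)dv\le8\Lambda+O(\log\Lambda).$$

Since $\tau\varepsilon s/(2K)=10\Lambda$, there is $v\in[a,a+\tau]$ with $\omega_v(b_h)>b_k+\varepsilon s/(2K)$. As $b_K\le7\varepsilon s$, this forces $\omega_v(h>k)\ge1/(14K)$. Thus $\omega_v(h=k')\ge1/L$ for some $k'>k$. There are at most $L$ arcs of length $2^{k'}$, and by rotation invariance they are equally likely to be $k'$-good. So level $k'$ is present, which proves the claim.

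Let $t\ge2T$. Since $K(\tau+1/(sL))\le T$, level $K$ is present at some time $v_1\in[t-T,t]$. This means that $\omega_{v_1}(d\le\varepsilon)\ge L^{-2}$. Start the line of the whole circle at time $v_1$, conditioned on $d\le\varepsilon$. Up to time $t+T$ it satisfies $Ed(X_v)\le\varepsilon+2uT\le2\varepsilon$. By (3.3),

$$\int_{v_1}^{t+T}\Big(\frac s2(y_v-2\varepsilon)-b_K-r\Big)dv\le2\Lambda .$$

As $b_K+r\le8\varepsilon s$, we conclude that $\int_t^{t+T}y_v\,dv\le36\varepsilon T+4\Lambda/s\le40\varepsilon T$. ∎

**Remark 17.** Two questions remain open. First, we do not know whether a frequency-independent landscape can have a *stable* equilibrium at the threshold of Theorem 14. Theorem 16 loses a factor $\log L$ and does not cover perturbations that break the symmetry. Second, all our results concern infinite populations. The classes of sequences used in Sections 5 and 6 have frequencies bounded below by a negative power of $L$. This suggests that a population of polynomial size would suffice in Theorem 13, but we have not proved it.
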